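\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Infinity thick quasiconvexity without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev space, Lipschitz representative, thick quasiconvexity, essential distance, Poincar\'e inequality, Sobolev extension domain}
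\subjclass[2020]{Primary: 46E36. Secondary: 30L99, 46E35}

\begin{abstract}
Garc\'ia-Bravo, Ikonen, and Zhu proved that a locally complete and infinitesimally doubling space satisfies $\LIP^\infty(Z)=W^{1,\infty}(Z)$ exactly when it is very $\infty$-thick quasiconvex up to a scale. We prove this for all completely metrizable metric measure spaces, with no doubling condition of any kind, and we compute the optimal constant in the equivalence of the two norms. Without a completeness assumption the result fails, even for an Ahlfors regular measure.

In contrast, doubling cannot be removed from the characterization by the Poincar\'e inequality. For every $n\ge2$ and $\lambda>1$, we construct a bounded contractible domain in $\R^n$ that supports a weak $(1,\infty)$-Poincar\'e inequality with dilation $\lambda$ but is not quasiconvex. This answers a question of the same authors. The doubling constant of the domain can be made to blow up arbitrarily slowly. For simply connected planar domains, the range $\lambda>1$ is optimal.
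\end{abstract}
\maketitle

\section{Introduction}

This paper concerns metric spaces $Z$ with a Borel regular measure $\mu$ that is positive and finite on balls. We compare three properties of such a space: the equality of the Sobolev space $W^{1,\infty}(Z)$ with the space $\LIP^\infty(Z)$ of bounded Lipschitz functions, the existence of short curves that have zero length in a prescribed null set, and the weak $(1,\infty)$-Poincar\'e inequality. Our aim is to find out which of the customary assumptions on $Z$ are needed for these properties to agree. Definitions are collected in Section~\ref{sec:prelim}; see \cite{HKST} for background.

\subsection{Sobolev functions and Lipschitz representatives}
If $\LIP^\infty(Z)=W^{1,\infty}(Z)$, the open mapping theorem gives $c\in(0,1]$ such that
\begin{equation}\label{eq:norms}
 c\|u\|_{\LIP^\infty(Z)}\le\|u\|_{W^{1,\infty}(Z)}\le\|u\|_{\LIP^\infty(Z)}
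 \quad\text{for all }u\in\LIP^\infty(Z).
\end{equation}
We write $c(Z)$ for the largest such constant, and set $c(Z)=0$ if the two spaces differ.

For locally complete spaces with a doubling measure, the global forms of the three properties are equivalent by a theorem of Durand-Cartagena, Jaramillo, and Shanmugalingam \cite[Theorem 3.1]{DJS16}. Creutz and Soultanis \cite{CS} related thick quasiconvexity to the Sobolev-to-Lipschitz property in infinitesimally doubling spaces. The most general result that we know of is due to Garc\'ia-Bravo, Ikonen, and Zhu; see \cite{BB,CCI} for subsequent related work.

\begin{proposition}[{\cite[Theorem 1.2]{GIZ}}]\label{prop:GIZ}
Let $Z$ be locally complete and infinitesimally doubling. Then $\LIP^\infty(Z)=W^{1,\infty}(Z)$ if and only if $Z$ is very $\infty$-thick $(C,R)$-quasiconvex for some $C$ and $R$, quantitatively. These conditions imply a weak $(1,\infty)$-Poincar\'e inequality up to some scale, and they follow from it when $\mu$ is doubling up to some scale.
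\end{proposition}

Our first theorem removes the infinitesimal doubling assumption, weakens the completeness assumption, and identifies $c(Z)$. We call $Z$ \emph{Polish} if its topology is induced by some complete metric. Every locally complete metric measure space is Polish. The essential distance $\widehat d$ is defined in \eqref{eq:essential}.

\begin{theorem}\label{thm:main}
The following are equivalent for a Polish metric measure space $(Z,d,\mu)$.
\begin{enumerate}
\item $\LIP^\infty(Z)=W^{1,\infty}(Z)$;
\item $Z$ is very $\infty$-thick $(C,R)$-quasiconvex for some $C\ge1$ and $R>0$;
\item for every finite Borel measure $\nu$ with the same null sets as $\mu$, the space $(Z,d,\nu)$ supports a weak $(1,\infty)$-Poincar\'e inequality up to some scale.
\end{enumerate}
Whether or not these hold,
\begin{equation}\label{eq:formula}
 c(Z)=\inf_{x\ne y}\frac{1+2/\widehat d(x,y)}{1+2/d(x,y)}.
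\end{equation}
Moreover, (1)--(3) imply that $(Z,d,\mu)$ supports a weak $(1,\infty)$-Poincar\'e inequality up to some scale, and the converse holds if $\mu$ is doubling up to some scale.
\end{theorem}

The theorem covers, for instance, infinite-dimensional spaces in which the Lebesgue differentiation theorem fails. The case $c(Z)=1$ of \eqref{eq:formula} extends the isometric characterization in \cite[Theorem 1.4]{GIZ}. Explicit relations between $c(Z)$, $C$, and $R$ are given in the proof.

The remaining assumption in Theorem~\ref{thm:main} cannot be omitted, however regular the measure is.

\begin{theorem}\label{thm:lines}
There are a dense set $Z\subset\R^3$ and a Borel regular measure on $Z$, with $\mu(B(x,r))=\frac43\pi r^3$ for all balls, such that $\LIP^\infty(Z)=W^{1,\infty}(Z)$ isometrically and $Z$ supports a $(1,\infty)$-Poincar\'e inequality with dilation $1$, but every path component of $Z$ is a straight line.
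\end{theorem}

\subsection{Poincar\'e inequalities and Sobolev extension domains}
We next turn to the doubling assumption in the last part of Proposition~\ref{prop:GIZ}. Whether it can be removed was left open in \cite{GIZ}, where the following case is posed as Question 3.13: must a domain in $\R^n$ that supports a weak $(1,\infty)$-Poincar\'e inequality be quasiconvex? Here domains carry the Euclidean distance and the Lebesgue measure $|\cdot|$, and their balls are relative balls.

The answer is negative in every dimension $n\ge 2$. It remains negative if the mean oscillation is measured in any Orlicz norm short of $L^\infty$, and if the measure density condition is allowed to fail only at a prescribed, arbitrarily slow rate.

\begin{theorem}\label{thm:domain}
Let $n\ge2$ and $\lambda>1$. Let $\Phi\colon[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $\Phi(0)=0$, and let $\omega\colon(0,\infty)\to[1,\infty)$ satisfy $\omega(r)\to\infty$ as $r\to0$. There is a bounded contractible domain $\Omega\subset\R^n$ with the following properties.
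\begin{enumerate}
\item $\Omega$ supports a weak $(1,\infty)$-Poincar\'e inequality with dilation $\lambda$. In fact, with $C=C(n,\Phi)$,
\[
 \fint_B\Phi\Big(\frac{|u-u_B|}{C\diam B}\Big)\,dy\le1
\]
for every ball $B$ of $\Omega$ and every $u$ with an $\infty$-weak upper gradient $\rho$ such that $\|\rho\|_{L^\infty(\lambda B)}\le1$.
\item $|\Omega\cap B(x,r)|\ge c_nr^n/\omega(r)$ for $x\in\Omega$ and $0<r\le\diam\Omega$, where $c_n>0$ depends only on $n$.
\item $\Omega$ is not $(C',R)$-quasiconvex for any $C'\ge1$ and $R>0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:main}, $\LIP^\infty(\Omega)\ne W^{1,\infty}(\Omega)$, so $\Omega$ is not a $W^{1,\infty}$-extension domain; compare \cite[Theorem 7]{HKT}. By (2), its doubling constant at scale $r$ is at most $C(n)\omega(r)$. Thus no unbounded growth of the doubling constant can be permitted in the last part of Theorem~\ref{thm:main}.

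In the plane, Theorem~\ref{thm:domain} is false at the endpoint $\lambda=1$.

\begin{theorem}\label{thm:endpoint}
A simply connected domain $\Omega\subset\R^2$ that supports a $(1,\infty)$-Poincar\'e inequality with dilation $1$ is $100$-quasiconvex.
\end{theorem}

We do not know whether dilation $1$ forces quasiconvexity for all Euclidean domains. For compact metric spaces it does not, even if the $(1,1)$-Poincar\'e inequality is assumed; see Example~\ref{ex:gauss}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:thick} we prove Theorem~\ref{thm:main}. The point is to test \eqref{eq:norms} with distance functions that allow small jumps. These functions are continuous, so no differentiation theorem is needed. Section~\ref{sec:domains} contains the proofs of Theorems~\ref{thm:domain} and~\ref{thm:endpoint}. In Section~\ref{sec:examples} we give Example~\ref{ex:gauss} and prove Theorem~\ref{thm:lines}.

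\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{GIZ}. A \emph{metric measure space} $(Z,d,\mu)$ is a metric space, with at least two points, and a Borel regular measure that is positive and finite on balls. Such a space is separable. It is Polish if and only if it is a $G_\delta$ subset of its completion $\overline Z$ \cite[Theorem 3.11]{Kec}. A locally complete space is open in $\overline Z$. Balls are open, $\lambda B(x,r)=B(x,\lambda r)$, and $u_B=\fint_Bu\,d\mu$. The measure is \emph{doubling up to some scale} if $\mu(2B)\le C_\mu\mu(B)$ for all balls of sufficiently small radius. It is \emph{infinitesimally doubling} if $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ for almost every $x$.

\subsection{Lipschitz and Newton--Sobolev spaces}
The norm of $\LIP^\infty(Z)$ is $\|u\|_{L^\infty(Z)}+\lip(u)$. Sets of full measure are dense, so a Lipschitz function on such a set extends to $Z$ with the same constant.

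For a Borel set $N$, let $\Gamma_N^+$ be the family of rectifiable curves with $\int_\gamma\chi_N\,ds>0$. A curve family is \emph{$\infty$-negligible} if its rectifiable members belong to $\Gamma_N^+$ for some Borel null set $N$. A Borel function $\rho\colon Z\to[0,\infty]$ is an \emph{$\infty$-weak upper gradient} of $u\colon Z\to\R$ if
\begin{equation}\label{eq:ug}
 |u(\gamma(a))-u(\gamma(b))|\le\int_\gamma\rho\,ds
\end{equation}
for all curves $\gamma\colon[a,b]\to Z$ outside an $\infty$-negligible family. This notion depends only on the null sets of $\mu$. Let $\E(u)$ be the infimum of $\|\rho\|_{L^\infty(Z)}$ over such $\rho$. The essentially bounded measurable functions with $\E(u)<\infty$ form the space $\widehat N^{1,\infty}(Z)$. Its image in $L^\infty(Z)$ is the Banach space $W^{1,\infty}(Z)$, whose norm $\|u\|_{L^\infty(Z)}+\E(u)$ does not depend on the representative in $\widehat N^{1,\infty}(Z)$; see \cite[Section 2.3]{GIZ}.

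\subsection{Thick quasiconvexity and essential distance}
The space is \emph{$(C,R)$-quasiconvex} if any $x,y$ with $d(x,y)<R$ are joined by a curve of length at most $Cd(x,y)$, and \emph{$C$-quasiconvex} if this holds with $R=\infty$. It is \emph{very $\infty$-thick $(C,R)$-quasiconvex} if, for every Borel null set $N$, any two points $x,y$ in a ball of radius $R$ are joined by a curve $\gamma\notin\Gamma_N^+$ with $\ell(\gamma)\le Cd(x,y)$.

Let $d_N(x,y)\in[0,\infty]$ be the infimum of the lengths of curves $\gamma\notin\Gamma_N^+$ from $x$ to $y$. The \emph{essential distance} \cite{DP,DJS19} is
\begin{equation}\label{eq:essential}
 \widehat d(x,y)=\sup\{d_N(x,y):N\text{ is a Borel null set}\}.
\end{equation}
Clearly $d\le d_N\le\widehat d$, and $d_N$ satisfies the triangle inequality. If $u\in\widehat N^{1,\infty}(Z)$, we may add $\{\rho>\|\rho\|_{L^\infty(Z)}\}$ to the null set associated with \eqref{eq:ug}. This gives
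\begin{equation}\label{eq:esslip}
 |u(x)-u(y)|\le\E(u)\,\widehat d(x,y)\quad\text{whenever }\widehat d(x,y)<\infty.
\end{equation}

\subsection{Poincar\'e inequalities}
The space supports a \emph{weak $(1,\infty)$-Poincar\'e inequality} with \emph{dilation} $\lambda\ge1$ if there is $C$ such that
\[
 \fint_B|u-u_B|\,d\mu\le C\diam(B)\|\rho\|_{L^\infty(\lambda B)}
\]
for all balls $B$, all $u$ that are integrable on balls, and all $\infty$-weak upper gradients $\rho$ of $u$. The words \emph{up to some scale} mean that this is required only for balls of radius at most some $r_0>0$.

\section{Thick quasiconvexity and Lipschitz representatives}\label{sec:thick}

In this section we prove Theorem~\ref{thm:main}. Let $\kappa\in[0,1]$ denote the right-hand side of \eqref{eq:formula}. One inequality holds in general.

\begin{proposition}\label{prop:lower}
Every metric measure space satisfies $c(Z)\ge\kappa$.
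\end{proposition}
\begin{proof}
Assume $\kappa>0$. Let $u\in\widehat N^{1,\infty}(Z)$ and $a=\|u\|_{L^\infty(Z)}$. For distinct $x,y\in\{|u|\le a\}$, the number $\Delta=|u(x)-u(y)|$ is at most $2a$. Using $\kappa\le1$ and \eqref{eq:esslip}, we get
\begin{align*}
 \kappa\Big(a+\frac\Delta{d(x,y)}\Big)
 &=\kappa\Big(a-\frac\Delta2\Big)+\frac{\kappa\Delta}2\Big(1+\frac2{d(x,y)}\Big)\\
 &\le a-\frac\Delta2+\frac\Delta2\Big(1+\frac2{\widehat d(x,y)}\Big)\le a+\E(u).
\end{align*}
Hence $u$ has a Lipschitz representative, and \eqref{eq:norms} holds with $c=\kappa$.
\end{proof}

\subsection{Chains with small jumps}
Fix a Borel null set $N$. Let $\Lambda\ge1$ and let $\tau\colon Z\to(0,\infty)$ be any function. A \emph{chain} is a finite sequence of consecutive steps. A step from $a$ to $b$ is one of the following:
\begin{itemize}
\item a rectifiable curve $\gamma\notin\Gamma_N^+$ from $a$ to $b$, which costs $\ell(\gamma)$;
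\item a \emph{jump}, which is allowed if $0<d(a,b)<\max\{\tau(a),\tau(b)\}$ and costs $\Lambda d(a,b)$.
\end{itemize}
Let $D_{\Lambda,\tau}(x,y)\in[0,\infty]$ be the infimum of the total cost of chains from $x$ to $y$. This function is symmetric and satisfies the triangle inequality. Moreover,
\begin{equation}\label{eq:D}
 d\le D_{\Lambda,\tau}\le d_N,\qquad D_{\Lambda,\tau}(a,b)\le\Lambda d(a,b)\quad\text{if }d(a,b)<\tau(a).
\end{equation}

The next lemma fills the jumps by iteration. This method goes back to Semmes' proof of quasiconvexity \cite[Appendix]{Che}; see also \cite{DJS16,EB}. The function $\tau$ serves to keep the limit curve inside $Z$.

\begin{lemma}\label{lem:fill}
Let $Z$ be Polish, $C\ge1$, and $R>0$. Suppose that $D_{2C,\tau}(x,y)<Cd(x,y)$ for every $\tau$ whenever $0<d(x,y)\le R$. Then $d_N(x,y)\le Cd(x,y)$ for all such $x,y$.
\end{lemma}
\begin{proof}
Write $Z=\bigcap_{k\ge1}U_k$ with $U_k$ open in $\overline Z$, and put
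\[
 \tau_k(z)=C^{-1}\min\{1,\dist(z,\overline Z\setminus U_k)\}.
\]
Let $0<d(x,y)\le R$ and $T=Cd(x,y)$. We construct increasing sets $F_k\subset[0,T]$, each a finite union of points and closed intervals, and $1$-Lipschitz maps $\gamma_k\colon F_k\to Z$, each extending the previous one. Every component $(s,t)$ of $[0,T]\setminus F_k$, called a \emph{gap}, will satisfy $t-s=Cd(\gamma_k(s),\gamma_k(t))$.

Start with $F_0=\{0,T\}$, $\gamma_0(0)=x$, and $\gamma_0(T)=y$. Let $(s,t)$ be a gap of $F_{k-1}$. As $t-s\le T\le CR$, the assumption gives a chain from $\gamma_{k-1}(s)$ to $\gamma_{k-1}(t)$ of cost less than $t-s$, for the parameters $2C$ and $\tau_k$. Starting at time $s$, follow this chain. Run through its curves at unit speed, and leave a new gap of length $Cd(a,b)$ for each jump from $a$ to $b$. Stay at the endpoint for the remaining time. Doing this in every gap defines $F_k$ and $\gamma_k$. A new gap is half as long as the cost of its jump, so the gaps of $F_k$ have total length at most $2^{-k}T$.

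Thus $F=\bigcup_kF_k$ has full measure, and the maps $\gamma_k$ have a common $1$-Lipschitz extension $\gamma\colon[0,T]\to\overline Z$. Let $t\notin F$ and $k\ge1$. Then $t$ lies in a gap of $F_k$, which comes from a jump between points $a$ and $b$ with, say, $d(a,b)<\tau_k(a)$. Therefore
\[
 d(\gamma(t),a)\le Cd(a,b)<\dist(a,\overline Z\setminus U_k),
\]
and $\gamma(t)\in U_k$. Hence $\gamma$ is a curve in $Z$. Almost all of $[0,T]$ is covered by countably many intervals on which $\gamma$ is constant or follows a curve outside $\Gamma_N^+$. Since $\gamma$ is $1$-Lipschitz, we conclude that $\gamma\notin\Gamma_N^+$ and $\ell(\gamma)\le T$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $Z$ be Polish and $c\in(0,1]$. If every continuous $u\in\widehat N^{1,\infty}(Z)$ is Lipschitz and satisfies \eqref{eq:norms}, then $\kappa\ge c$.
\end{proposition}
\begin{proof}
Fix $N$, $\Lambda$, $\tau$, and $x\ne y$. For a finite number $0<t\le D_{\Lambda,\tau}(x,y)$, let
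\[
 u=\min\{D_{\Lambda,\tau}(x,\cdot),t\}-t/2.
\]
By \eqref{eq:D}, $u$ is continuous and $\E(u)\le1$. Also $\|u\|_{L^\infty(Z)}=t/2$ and $\lip(u)\ge t/d(x,y)$. So \eqref{eq:norms} gives $c(t/2+t/d(x,y))\le t/2+1$. Dividing by $t/2$ and letting $t$ increase, we obtain
\begin{equation}\label{eq:test}
 c\Big(1+\frac2{d(x,y)}\Big)\le1+\frac2{D_{\Lambda,\tau}(x,y)}.
\end{equation}
If $d(x,y)\le c$, this implies $2/D_{\Lambda,\tau}(x,y)>c/d(x,y)$, whatever $\Lambda$ and $\tau$ are. Lemma~\ref{lem:fill} now shows that $d_N(x,y)\le(2/c)d(x,y)$ whenever $d(x,y)\le c$.

Consequently, for $\Lambda=2/c$ and $\tau\equiv c$, each step from $a$ to $b$ costs at least $d_N(a,b)$. For these parameters, $D_{\Lambda,\tau}=d_N$ on all of $Z\times Z$. Insert this in \eqref{eq:test} and take the supremum of $d_N$ over $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
A continuous function coincides with any Lipschitz representative of it. Thus Propositions~\ref{prop:lower} and~\ref{prop:upper} give \eqref{eq:formula}. Write $c=c(Z)$, so that (1) means $c>0$.

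$(1)\Rightarrow(2)$: Let $R\in(0,\infty)$ satisfy $(1-c)R<c$. If $d(x,y)<2R$, then \eqref{eq:formula} gives
\[
 \widehat d(x,y)\le\frac{d(x,y)}{c-(1-c)R}.
\]
So (2) holds for this $R$ and every $C>1/(c-(1-c)R)$.

$(2)\Rightarrow(1)$: We may take $R$ finite. The quotient in \eqref{eq:formula} is at least $1/C$ if $d(x,y)<R$, and at least $R/(R+2)$ otherwise. Hence $c\ge\min\{1/C,R/(R+2)\}$.

$(2)\Rightarrow(3)$: Let $B$ be a ball of radius at most $R$. A curve of length at most $Cd(x,y)$ between $x,y\in B$ stays in $B'=(1+C)B$. Given $u$ and $\rho$, we can choose this curve so that it satisfies \eqref{eq:ug} and has zero length in $B'\cap\{\rho>\|\rho\|_{L^\infty(B')}\}$. Thus
\[
 |u(x)-u(y)|\le C\diam(B)\|\rho\|_{L^\infty(B')}\quad\text{for all }x,y\in B.
\]
Averaging gives the Poincar\'e inequality for $\nu$, and also for $\mu$.

$(3)\Rightarrow(1)$: Suppose that $u\in\widehat N^{1,\infty}(Z)$ has no Lipschitz representative. Then for each $k\ge1$ there is a ball $B_k$ of radius $r_k\le1/k$ on which the essential oscillation of $u$ exceeds $4^kr_k$. Indeed, suppose this fails for some $k$. Considering balls with rational radii and centers in a countable dense set, we get $|u(x)-u(y)|\le2\cdot4^kd(x,y)$ for $x,y$ outside a null set with $d(x,y)<1/(2k)$. Since $u$ is essentially bounded, it would have a Lipschitz representative.

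Choose Borel sets $E_k,F_k\subset B_k$ of positive measure with $\inf_{E_k}u-\sup_{F_k}u\ge4^kr_k$. Let $\nu_0$ be a probability measure with the same null sets as $\mu$, and put
\[
 \nu=\nu_0+\sum_{k\ge1}2^{-k}\Big(\frac{\mu|_{E_k}}{\mu(E_k)}+\frac{\mu|_{F_k}}{\mu(F_k)}\Big).
\]
Then $\nu(Z)=3$, and $\fint_{B_k}|u-a|\,d\nu\ge2^kr_k/3$ for every $a\in\R$. This contradicts (3).

Finally, suppose that $\mu$ is doubling and supports the Poincar\'e inequality, both up to some scale. Let $u\in\widehat N^{1,\infty}(Z)$ be continuous. For small balls $B'\subset B\subset4B'$ we have $|u_{B'}-u_B|\le C_\mu^2C\diam(B)\E(u)$. With $r=d(x,y)$, sum this over consecutive balls in the sequence
\[
 \dots,\ B(x,r/2),\ B(x,r),\ B(x,2r),\ B(y,r),\ B(y,r/2),\ \dots
\]
By continuity, $|u(x)-u(y)|\le C'\E(u)d(x,y)$ if $d(x,y)<R'$, with $C'$ and $R'$ independent of $u$. Hence $\lip(u)\le C'\E(u)+2\|u\|_{L^\infty(Z)}/R'$. Proposition~\ref{prop:upper} gives $\kappa>0$, and (1) follows. \qed

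\section{The Poincar\'e inequality in Euclidean domains}\label{sec:domains}

In this section, $B(x,r)$ is a Euclidean ball. For an open set $U$, we let $\dist_U(x,y)$ be the infimum of the lengths of curves in $U$ from $x$ to $y$.

The domain of Theorem~\ref{thm:domain} is a box with thin tentacles attached to it. A ball of radius $r$ may contain a portion of a tentacle that is much longer than $r$. However, the tentacles are so flat that this portion begins at a place determined up to arc length $O(r)$. They also become thin so quickly that nearly all of the measure of the portion lies near that place.

\subsection{Flat snowflake arcs}
Fix $0<\eps\le10^{-3}$ and define
\[
 v_0=1,\qquad\theta_{j+1}=\eps v_j,\qquad v_{j+1}=v_j\,\frac{1+\cos\theta_{j+1}}2,\qquad L_j=4^jv_j.
\]
The sequence $v_j$ decreases to $0$, since a positive limit would keep $v_{j+1}/v_j$ away from $1$. As $v_{j+1}\ge0.9v_j$, we have
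\begin{equation}\label{eq:growth}
 3L_j\le L_{j+1}\le4L_j,\qquad v_{j+1}L_{j+1}\ge3v_jL_j,\qquad v_jL_j\ge1.
\end{equation}
We use von Koch polygons with variable angles, a familiar source of flat curves; see e.g.\ \cite{DT}. What matters here is the choice $\theta_{j+1}=\eps v_j$, which produces the extra factor $v_j$ in the error term of (a) below.

\begin{lemma}\label{lem:arc}
Let $m\ge1$ and $M=4^m$. There is a unit speed curve $\gamma\colon[0,M]\to\R^2$ with $\gamma(0)=0$ that is affine on each $[i-1,i]$, with directions $\xi_i$ satisfying $\xi_1=e_1$ and $|\xi_{i+1}-\xi_i|\le2\eps$, and that has the following properties.
\begin{enumerate}
\item[(a)] For $0\le j\le m$ and $t\in[0,M]$ there is a unit vector $e$, equal to $e_1$ if $t=0$, such that
\[
 |\gamma(s)-\gamma(t)-v_j(s-t)e|\le6\eps v_jL_j\quad\text{whenever }|s-t|\le4^j.
\]
\item[(b)] Let $0\le j<m$. If $|s-t|\ge4^j$, then $|\gamma(s)-\gamma(t)|\ge L_j/2$. If $s\ge4^j$, then $\langle\gamma(s),e_1\rangle\ge L_j/2$.
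\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the $1$-periodic function with values $0,1,-1,0$ on the four quarters of $[0,1)$. Identify $\R^2$ with $\mathbb C$ and set
\[
 \gamma_j(s)=v_j\int_0^s\exp\Big(\mathrm i\sum_{k=j+1}^m\theta_kh(4^{-k}t)\Big)\,dt,\qquad\gamma=\gamma_0.
\]
The polygon $\gamma_j$ has speed $v_j$, is affine between consecutive multiples of $4^j$, and starts in the direction $e_1$. The $k$th summand jumps only on $4^{k-1}\mathbb Z\setminus4^k\mathbb Z$, and these sets are disjoint. Hence $\gamma_j$ turns by at most $2\theta_{j+1}=2\eps v_j$ at each vertex.

The mean of $\exp(\mathrm i\theta_jh)$ is $v_j/v_{j-1}$, so $\gamma_{j-1}=\gamma_j$ at the multiples of $4^j$. Moreover,
\[
 |\gamma_{j-1}'-\gamma_j'|\le v_{j-1}\theta_j+(v_{j-1}-v_j)\le2\eps v_{j-1}^2.
\]
Thus $|\gamma_{j-1}-\gamma_j|\le4\eps v_{j-1}L_{j-1}$, and \eqref{eq:growth} gives $|\gamma-\gamma_j|\le2\eps v_jL_j$.

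Let $e$ be the direction of an edge of $\gamma_j$ whose parameter interval contains $t$. If $|s-t|\le4^j$, then $s$ belongs to that interval or to an adjacent one. So $|\gamma_j(s)-\gamma_j(t)-v_j(s-t)e|\le2\eps v_jL_j$, and (a) follows.

For (b), assume $s>t$ and choose $k\in(j,m]$ with $4^{k-1}\le s-t\le4^k$. By (a) at level $k$,
\[
 \langle\gamma(s)-\gamma(t),e\rangle\ge(\tfrac14-6\eps)L_k\ge L_j/2.
\]
This gives both assertions.
\end{proof}

\subsection{Tentacles}
Fix $\Phi$ as in Theorem~\ref{thm:domain}. Regard $\gamma$ as a curve in $\R^n$ and set $\xi_{M+1}=\xi_M$. Let $T_0=H=\{y\in\R^n:y_1<0\}$. For $1\le i\le M$, define the convex open \emph{pieces}
\[
 T_i=\{y:\dist(y,\gamma([i-1,i]))<w_i,\ \langle y-\gamma(i),\xi_{i+1}\rangle<0\}.
\]
The widths $\eps\ge w_1\ge\dots\ge w_M>0$ are chosen one after another, so small that
\begin{equation}\label{eq:thin}
 \Phi(l)|T_l|\le2^{-l}\min\{1,|T_1|,\dots,|T_{l-1}|\}\quad\text{for }1\le l\le M.
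\end{equation}
We call $T=T_1\cup\dots\cup T_M$ the \emph{tentacle of generation $m$}, and put $G=H\cup T$.

For $i\ge1$, the piece $T_i$ contains $\gamma([i-1,i))$ and $B(\gamma(i-1),w_i)$. Each $y\in T_i$ has a \emph{foot}, by which we mean a parameter $s\in[i-1,i)$ with $|y-\gamma(s)|<\eps$. The segment $[y,\gamma(s)]$ lies in $T_i$. By Lemma~\ref{lem:arc}, we have $T\subset B(0,2L_m)$ and
\begin{equation}\label{eq:sep}
 \dist(T_i,T_l)\ge\tfrac12-2\eps>\tfrac14\quad\text{if }0\le i,l\le M\text{ and }|i-l|\ge2.
\end{equation}

The next three lemmas treat nearby points, balls centered in $H$, and balls centered in $T$.

\begin{lemma}\label{lem:short}
Any $x,y\in G$ with $|x-y|\le1/4$ are joined in $G\cap\overline B(x,|x-y|)$ by a curve of length at most $2|x-y|$.
\end{lemma}
\begin{proof}
It suffices to find $z$ with $[x,z]\cup[z,y]\subset G$ and $\langle x-z,y-z\rangle\le0$. If $x$ and $y$ lie in the same $T_i$, take $z=y$. Otherwise, by \eqref{eq:sep} and symmetry, we may assume $x\in T_i$ and $y\in T_{i+1}\setminus T_i$, where $i\ge0$.

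Move the origin to $\gamma(i)$ and write $\xi=\xi_{i+1}$. The half-ball
\[
 \{z:|z|<w_{i+1},\ \langle z,\xi\rangle<0\}
\]
lies in $T_i\cap T_{i+1}$. Write $y=y'+t\xi$ with $y'\perp\xi$, so that $|y'|<w_{i+1}$. We have $t\ge0$, for otherwise $y$ would be in the half-ball. Also $\langle x,\xi\rangle<0$. For small $\delta>0$, the point $z=y'-\delta\xi$ lies in the half-ball, and $\langle x-z,y-z\rangle=(t+\delta)(\langle x,\xi\rangle+\delta)<0$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $x\in H$, $r>1/4$, and $y\in T_l\cap B(x,r)$ with $l\ge1$. Then $y$ is joined to $0$ in $T\cap B(x,(1+124\eps)r)$ by a curve of length at most $2l$.
\end{lemma}
\begin{proof}
Let $s\in[l-1,l)$ be a foot of $y$. We follow $[y,\gamma(s)]$ and then $\gamma$ back to $0$. This curve has length at most $s+\eps\le2l$.

Let $j\ge0$ be minimal with $s\le4^j$. Then $L_j\le10r$. This is clear if $j=0$, and otherwise Lemma~\ref{lem:arc}(b) gives $r>y_1\ge L_{j-1}/2-\eps\ge L_j/10$. By Lemma~\ref{lem:arc}(a), $|\gamma(s')-v_js'e_1|\le60\eps r$ for $s'\le s$. Since $x_1<0$, the distance $|v_js'e_1-x|$ increases with $s'$. Therefore
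\[
 |\gamma(s')-x|\le|\gamma(s)-x|+120\eps r<r+\eps+120\eps r\le(1+124\eps)r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tentacle}
Let $x\in T$ and $r>0$. Put $B=G\cap B(x,r)$ and $U=G\cap B(x,(1+300\eps)r)$. There is $p\in U$ such that
\[
 \fint_B\Phi\Big(\frac{\dist_U(y,p)}{14r}\Big)\,dy\le\Phi(1)+1.
\]
\end{lemma}
\begin{proof}
If $r\le1/4$, take $p=x$ and use Lemma~\ref{lem:short}. Assume $r>1/4$, and let $t$ be a foot of $x$. Let $j\le m$ be the least index with $L_j\ge4r$, or $j=m$ if there is none. Since $L_0<4r$, we have $L_j\le16r$. Set $v=v_j$, $\eta=128\eps<1/2$, and
\[
 I=\{s\in[0,M):|s-t|\le4^j\},\qquad J=\{s\in[0,M):|s-t|\le r/v+\eta r\}.
\]
The interval $I$ contains $J$ and all feet of points of $B\cap T$. It also contains $0$ if $B$ meets $H$. These assertions are trivial for $j=m$. For $j<m$, they follow from $4^j\ge4r/v$ and from Lemma~\ref{lem:arc}(b), because $L_j/2\ge2r>r+2\eps$.

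If $s\in I$ and $|y-\gamma(s)|<\eps$, then Lemma~\ref{lem:arc}(a) and \eqref{eq:growth} give
\begin{equation}\label{eq:key}
 \big|\,|y-x|-v|s-t|\,\big|\le2\eps+6\eps vL_j\le8\eps vL_j\le\eta vr.
\end{equation}
Hence all feet of points of $B\cap T$ lie in $J$, and $\gamma(J)\subset U$. If $B$ meets $H$, then $t\le4^j$, and Lemma~\ref{lem:arc}(a) with base point $0$ gives $r>x_1\ge vt-\eta vr$. In that case $0\in J$.

Let $a=\min J$ and $p=\gamma(a)$. If $y\in B\cap H$, then $p=0$, and the segment $[y,0]$ shows that $\dist_U(y,p)\le3r$. If $y\in B\cap T$ has foot $s$, then
\begin{equation}\label{eq:foot}
 \dist_U(y,p)\le s-a+\eps.
\end{equation}
If $J$ has length at most $2r+2$, it follows that $\dist_U(\cdot,p)\le14r$ on $B$, and we are done.

Otherwise, choose an integer $i$ with $[i-1,i]\subset[a+r,a+r+2]$. For $s\in[i-1,i]$, both $s-r$ and $s+r$ lie in $J$, so
\[
 |s-t|\le r/v+\eta r-r<r/v-\eta r.
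\]
By \eqref{eq:key}, the whole piece $T_i$ lies in $B$. Let $y\in B\cap T_l$ with $l\ge1$. By \eqref{eq:foot}, $\dist_U(y,p)$ is at most $r+3\le14r$ if $l\le i$, and at most $2l\le14rl$ if $l>i$. Using \eqref{eq:thin}, we conclude that
\[
 \int_B\Phi\Big(\frac{\dist_U(y,p)}{14r}\Big)\,dy\le\Phi(1)|B|+\sum_{l>i}\Phi(l)|T_l|\le\Phi(1)|B|+|T_i|\le(\Phi(1)+1)|B|.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:domain} and~\ref{thm:endpoint}}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
We may assume $\lambda\le2$. Let $\eps=(\lambda-1)/1000$, and let $T^k$ be the tentacle of generation $k\ge1$. For scaling factors $\sigma_k>0$, put
\[
 Q=(-1,0)\times(-1,1)^{n-1},\qquad z_k=2^{-k}e_2,\qquad\Omega_k=z_k+\sigma_kT^k,\qquad\Omega=Q\cup\bigcup_{k\ge1}\Omega_k.
\]
With $r_k=2\sigma_kL_k/\eps$, we have $\Omega_k\subset B(z_k,\eps r_k)$. As $T^k$ is a finite union of bounded convex open sets, there is $\beta_k>0$, independent of $\sigma_k$, such that $|\Omega_k\cap B(x,r)|\ge\beta_kr^n$ for $x\in\Omega_k$ and $r\le r_k$. We choose the factors $\sigma_k$ so small that
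\[
 \sigma_{k+1}\le\sigma_k/2,\qquad r_k\le2^{-k-4},\qquad\omega\ge1/\beta_k\text{ on }(0,r_k].
\]
Then $\Omega\subset(-1,1)^n$, the sets $\Omega_k$ are disjoint, and
\begin{equation}\label{eq:model}
 \Omega\text{ coincides with }z_k+\sigma_k(H\cup T^k)\text{ in }B(z_k,4r_k).
\end{equation}
The box $Q$ and the pieces of the sets $\Omega_k$ cover $\Omega$ by convex open sets. By \eqref{eq:sep}, the nerve of this cover is a tree. So $\Omega$ is a contractible domain by the nerve theorem \cite[Corollary 4G.3]{Hat}.

Let $x\in\Omega$ and $0<r\le\diam\Omega$, and write $B=\Omega\cap B(x,r)$ and $\lambda B=\Omega\cap B(x,\lambda r)$. We prove (2) and find $p\in\lambda B$ such that
\begin{equation}\label{eq:conc}
 \fint_B\Phi\Big(\frac{\dist_{\lambda B}(y,p)}{14r}\Big)\,dy\le K,\qquad K=K(n,\Phi)\ge1.
\end{equation}

\emph{Case 1: $\dist(x,Q)\ge\eps r$.} Then $x\in\Omega_k$ and $r<r_k$ for some $k$. Hence $|B|\ge\beta_kr^n\ge r^n/\omega(r)$. Since $B(x,\lambda r)\subset B(z_k,4r_k)$, estimate \eqref{eq:conc} follows from \eqref{eq:model} and Lemma~\ref{lem:tentacle} by scaling.

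\emph{Case 2: there is $p\in Q$ with $|x-p|<\eps r$.} Then $|B|\ge|Q\cap B(p,r/2)|\ge c_nr^n$, which gives (2). With $r'=(1+\eps)r$, we have
\[
 B\subset B(p,r')\subset B(p,(1+124\eps)r')\subset B(x,\lambda r).
\]
For $y\in B\cap Q$, clearly $\dist_{\lambda B}(y,p)\le r'$. Let $y\in B$ lie in the $l$th piece of $\Omega_k$. If $r'\le\sigma_k/4$, then $B(p,r')\subset B(z_k,4r_k)$, and Lemma~\ref{lem:short} gives $\dist_{\lambda B}(y,p)\le2r'$. If $r'>\sigma_k/4$, we join $y$ to $z_k$ by Lemma~\ref{lem:base} and continue along $[z_k,p]$. This gives
\[
 \dist_{\lambda B}(y,p)\le2l\sigma_k+2r'\le10lr'\le14lr.
\]
By \eqref{eq:thin},
\[
 \int_B\Phi\Big(\frac{\dist_{\lambda B}(y,p)}{14r}\Big)\,dy\le\Phi(1)|B|+\sum_{k:\,\sigma_k<4r'}\sigma_k^n\le\Phi(1)|B|+2(5r)^n,
\]
and \eqref{eq:conc} follows.

We now prove (1). Radii larger than $\diam\Omega$ give the same sets $B=\lambda B=\Omega$ as the radius $\diam\Omega$, so we may keep $r\le\diam\Omega$. Then $\diam B\ge r$, because $\Omega$ is connected. Let $\|\rho\|_{L^\infty(\lambda B)}\le1$. Given two points $y,y'$ and a null set $N$, the path $[y,z]\cup[z,y']$ has zero length in $N$ for almost every $z$, by polar coordinates. Hence $u$ is $1$-Lipschitz on every Euclidean ball contained in $\lambda B$, and $|u(y)-u(p)|\le\dist_{\lambda B}(y,p)$. Convexity, Jensen's inequality, and \eqref{eq:conc} give
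\[
 \fint_B\Phi\Big(\frac{|u-u_B|}{28r}\Big)\,dy
 \le\frac12\fint_B\Phi\Big(\frac{|u-u(p)|}{14r}\Big)\,dy+\frac12\Phi\Big(\frac{|u_B-u(p)|}{14r}\Big)\le K.
\]
Since $\Phi(t/K)\le\Phi(t)/K$, the inequality in (1) holds with $C=28K$. The weak $(1,\infty)$-Poincar\'e inequality follows from it by Jensen's inequality and by rescaling $u$.

For (3), let $P_1,\dots,P_M$ be the pieces of $\Omega_k$, where $M=4^k$. Let $1<i<M$. By \eqref{eq:sep}, $\Omega\setminus P_i$ is covered by two disjoint open sets. One is $\bigcup_{l>i}P_l$. The other is the union of $\bigcup_{l<i}P_l$, the box, and the other tentacles. Thus a curve in $\Omega$ from $P_1$ to $P_M$ visits $P_1,P_3,\dots,P_{M-1}$ in this order. By \eqref{eq:sep}, its length is at least
\[
 (M/2-1)\sigma_k/4\ge M\sigma_k/16.
\]
The distance between its endpoints is at most $2\eps r_k=4v_kM\sigma_k$. Since $r_k\to0$ and $v_k\to0$, this proves (3).
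\end{proof}

\begin{remark}
If property (2) is dropped, $\Omega$ can have infinite inner diameter. Keep $r_k=2^{-k-4}$, and use for $\Omega_k$ a tentacle of generation $m_k$, where $m_k$ increases so fast that $r_k/v_{m_k}\to\infty$. The proof of (1) is unchanged, while $4^{m_k}\sigma_k\to\infty$. Then $\min\{1,\dist_\Omega(\cdot,Q)\}$ belongs to $W^{1,\infty}(\Omega)$ and is not even uniformly continuous.
\end{remark}

For Theorem~\ref{thm:endpoint} we use a result of Lu\v ci\'c, Pasqualetto, and Rajala \cite[Theorem 1.1]{LPR}: every bounded domain $U\subset\R^2$ satisfies $\dist_U(x,y)\le\mathcal H^1(\partial U)$ for all $x,y\in U$.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
First, $\Omega\cap B(x,r)$ is connected for all $x\in\Omega$ and $r>0$. Otherwise, let $V$ be its component containing $x$, and choose $r'<r$ such that $B(x,r')$ meets another component. The function
\[
 u(y)=\chi_V(y)\min\{r-r',r-|y-x|\}
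\]
is locally $1$-Lipschitz in $\Omega$ and has the upper gradient $\chi_{\Omega\setminus B(x,r')}$. It is not almost everywhere constant in $\Omega\cap B(x,r')$, contrary to the Poincar\'e inequality.

Let $z\notin\Omega$, and let $\theta$ be a continuous branch of $\arg(\cdot-z)$ in $\Omega$. We claim that the open interval $\theta(\Omega)$ has length at most $5\pi/3$. If not, there are $p,q\in\Omega$ with $5\pi/3<|\theta(p)-\theta(q)|<2\pi$ and $|q-z|\le|p-z|$. The angle between $p-z$ and $q-z$ is less than $\pi/3$, so $q\in B(p,|p-z|)$. This disc lies in an open half-plane with $z$ on its boundary, and its intersection with $\Omega$ is connected. Hence $|\theta(p)-\theta(q)|<\pi$, a contradiction.

Divide the plane into twelve closed sectors $W_1,\dots,W_{12}$ of angle $\pi/6$ with vertex $0$. By the claim, $\R^2\setminus\Omega$ is the union of the closed sets
\[
 E_k=\{z:(z+W_k)\cap\Omega=\emptyset\}.
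\]
Since $E_k+W_k=E_k$, the boundary $\partial E_k$ lies in a rotated graph of a $\cot(\pi/12)$-Lipschitz function. Also $\partial\Omega\subset\bigcup_k\partial E_k$. Therefore, for $x\in\Omega$, the domain $U=\Omega\cap B(x,r)$ satisfies
\[
 \mathcal H^1(\partial U)\le2\pi r+12\cdot\frac{2r}{\sin(\pi/12)}<99.1\,r.
\]
Given $y\in\Omega\setminus\{x\}$, apply the quoted result with $r$ slightly larger than $|x-y|$.
\end{proof}

\section{Examples of metric measure spaces}\label{sec:examples}

\subsection{A compact space without doubling}
Outside the Euclidean setting, even the $(1,1)$-Poincar\'e inequality with dilation $1$ does not imply $\LIP^\infty(Z)=W^{1,\infty}(Z)$.

\begin{example}\label{ex:gauss}
Let $Z=[1,\infty]$, with $d\mu=e^{-s^2}\,ds$ and
\[
 d(s,t)=\min\{t-s,1/s\}\quad\text{for }s<t.
\]
This quantity does not decrease when the interval $[s,t]$ is enlarged. Together with $1/s\le t-s+1/t$, this shows that $d$ is a metric whose balls are intervals. The space is a compact arc. Away from $\infty$ it is locally isometric to $[1,\infty)$, so $\mu$ is infinitesimally doubling.

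A ball $B$ with endpoints $a<b$ has diameter $\min\{b-a,1/a\}$. For $a<t<b$ we have $\mu((t,b))\le\diam(B)e^{-t^2}$. No compact subinterval of $[1,\infty)$ is exceptional in \eqref{eq:ug}, so Fubini's theorem gives
\[
 \fint_B|u-u_B|\,d\mu\le\frac2{\mu(B)^2}\int_a^b\rho(t)\,\mu((a,t))\,\mu((t,b))\,dt\le2\diam(B)\fint_B\rho\,d\mu.
\]
On the other hand, no nonconstant rectifiable curve passes through $\infty$. Thus $\sin s$ defines an element of $W^{1,\infty}(Z)$, and it has no continuous representative.
\end{example}

\subsection{An Ahlfors regular space without completeness}
We prove Theorem~\ref{thm:lines} by a recursion of Bernstein type. Let $\mathfrak c$ be the cardinality of $\R$, and recall that an uncountable Borel subset of $\R^n$ has cardinality $\mathfrak c$. Part (2) of the next lemma is in the spirit of a theorem of van Engelen, Kunen, and Miller \cite{EKM} on covering analytic sets by lines.

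\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item A Borel set of positive measure in $\R^n$ is not covered by the zero sets of fewer than $\mathfrak c$ nonzero polynomials.
\item If a continuum $K\subset\R^3$ is covered by a family $\mathcal F$ of fewer than $\mathfrak c$ pairwise disjoint lines, then it lies in one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is clear for $n=1$. For $n>1$, the set has $\mathfrak c$ slices $\{x_1=t\}$ of positive measure, and each polynomial vanishes identically on only finitely many of these hyperplanes. Choose such a slice on which none of them does, and use induction.

(2) Let $K'$ be the compact set of points of $K$ that have no neighborhood in $K$ covered by countably many members of $\mathcal F$. By the Lindel\"of property, countably many members cover $K\setminus K'$. If $K'=\emptyset$, the claim follows from Sierpi\'nski's theorem that a continuum has no nontrivial partition into countably many closed sets \cite[Theorem 6.1.27]{Eng}.

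Suppose that $K'\ne\emptyset$. A nonempty relatively open set $V\subset K'$ is not covered by countably many members of $\mathcal F$. In particular, it has cardinality $\mathfrak c$. It follows that $V$ is not contained in a line, since such a line could not belong to $\mathcal F$ and would meet each member at most once. Hence $K'$ is perfect, and the collinear triples form a closed nowhere dense subset of $(K')^3$. By Mycielski's theorem \cite[Theorem 19.1]{Kec}, $K'$ contains a Cantor set whose triples of distinct points avoid this subset. Each line contains at most two points of the Cantor set, so $\mathcal F$ cannot cover it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Enumerate the Borel sets of positive measure in $\R^3\times\R^3$ as $(P_\alpha)_{\alpha<\mathfrak c}$, and the continua in $\R^3$ as $(K_\alpha)_{\alpha<\mathfrak c}$. At stage $\alpha$ we make two choices.

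First, we choose $(x_\alpha,y_\alpha)\in P_\alpha$ with $x_\alpha\ne y_\alpha$ such that the line $S_\alpha$ through these points misses all earlier lines and all points marked so far. This is possible by Lemma~\ref{lem:cover}(1). Indeed, if the line through $x$ and $y$ meets $q+\R\xi$, then $\det(x-q,y-q,\xi)=0$. A marked point can be placed on an auxiliary line, and $x=y$ is also a polynomial condition. Second, we mark a point of $K_\alpha\setminus\bigcup_{\beta\le\alpha}S_\beta$, if there is one.

Let $Z=\bigcup_\alpha S_\alpha$. No marked point belongs to $Z$. So if $K_\alpha\subset Z$, then $K_\alpha\subset\bigcup_{\beta\le\alpha}S_\beta$, and $K_\alpha$ lies in a single line by Lemma~\ref{lem:cover}(2). Thus the path components of $Z$ are the lines $S_\alpha$.

Let $\mu$ be the Lebesgue outer measure restricted to subsets of $Z$. It is Borel regular on $Z$. The set $Z$ meets every Borel set $E\subset\R^3$ of positive measure, because $E\times\R^3$ is one of the sets $P_\alpha$. Hence $Z$ is dense, and $\mu(Z\cap E)=|E|$ for every Borel set $E$.

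Let $u\colon Z\to\R$ be measurable with an $\infty$-weak upper gradient $\rho$. Let $B$ be a Euclidean ball or $\R^3$, and suppose that $b=\|\rho\|_{L^\infty(Z\cap B)}$ is finite. There are a Borel function $\tilde u$ on $\R^3$ and a Borel null set $N\subset\R^3$ such that $u=\tilde u$ on $Z\setminus N$, $\rho\le b$ on $(Z\cap B)\setminus N$, and \eqref{eq:ug} holds for all rectifiable curves in $Z$ with zero length in $N$. The Borel set
\[
 \{(x,y)\in(B\setminus N)^2:\mathcal H^1([x,y]\cap N)=0,\ |\tilde u(x)-\tilde u(y)|>b|x-y|\}
\]
contains none of the pairs $(x_\alpha,y_\alpha)$, so it has measure zero. By Fubini's theorem, almost every segment has zero length in $N$. Therefore $|\tilde u(x)-\tilde u(y)|\le b|x-y|$ for almost every $(x,y)\in B^2$.

When $B$ is a ball, averaging gives the Poincar\'e inequality with dilation $1$. When $B=\R^3$, we see that $\tilde u$ is $b$-Lipschitz on its set of Lebesgue points. Hence $\LIP^\infty(Z)=W^{1,\infty}(Z)$ isometrically.
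\end{proof}

\end{document}
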